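\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{A Simpler Proof of the Entropy Bounds for\\ Random 2D Range Maximum Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We revisit the \emph{two-dimensional range maximum query (2D-RMQ)} problem for
a random $m \times n$ array. Golin et al.\ (2011) found, up to constant
factors, the expected number of bits needed to answer queries once the array
has been discarded: $\Theta(nm)$ for arbitrary rectangles, and smaller tight
bounds for 1-, 2- and 3-sided ones. We give a simpler proof of this result. For
4-sided queries we visit the rectangles from small to large, and write one bit
whenever the sub-rectangles leave two possible answers. This takes fewer than
$7nm$ expected bits. The same rule handles the 3-sided queries that span
several columns, and all four lower bounds come from one short lemma.
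\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the two-dimensional \emph{range maximum query} problem
(2D-RMQ). Let $A$ be an array of $N = mn$ distinct numbers, with $m$ rows and
$n$ columns, where $2 \le m \le n$ unless stated otherwise. A query is a
rectangle $q = [i_1 \cdots i_2] \times [j_1 \cdots j_2]$ of positions, and its
\emph{answer} is the position in $q$ that holds the largest value. Unrestricted
queries are called 4-sided. Those with $i_1 = 1$ are 3-sided, those with
$i_1 = j_1 = 1$ are 2-sided, and those with $i_1 = j_1 = 1$ and $i_2 = m$ are
1-sided.

An \emph{encoding} for a family $Q$ of queries is a self-delimiting bit string
from which a decoder that knows $m$ and $n$, but not $A$, can recover all the
answers. Decoding time is not counted. When $A$ is random, so is the table of
answers, and its Shannon entropy $H(Q)$ is the \emph{expected effective
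entropy} of $Q$. By the source coding theorem \cite{CT}, the least possible
expected length of an encoding lies between $H(Q)$ and
$H(Q)+1$.\footnote{We write $\log$ for the binary logarithm.}

\paragraph{Previous Work.}
The 2D-RMQ problem on arrays was studied by Amir et al.~\cite{AFL}. In the
worst case, 4-sided queries need $\Theta(N \log m)$ bits. The lower bound is
due to Demaine et al.~\cite{DLW} for square arrays and to Brodal, Davoodi and
Rao~\cite{BDR} in general, and the upper bound to Brodal, Brodnik and
Davoodi~\cite{BBD}. Gawrychowski et al.~\cite{GGS} recently obtained fast
queries in nearly this much space, starting from a reduction of each query to a
comparison of two entries.

The random case was settled by Golin, Iacono, Krizanc, Raman, Rao and
Shende~\cite{GIKRRS}.\footnote{Theorem numbers, and our comments on their
proofs, refer to the 2011 arXiv text.} Their bounds are the ones quoted in
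recent work \cite{JS}, and we know of no proof by other authors. For 3- and
4-sided queries they assign to each position a region inside which it answers
every query containing it. The region is bounded by monotone chains of
delimiting positions, whose offsets are stored in variable-length codes. The
analysis weighs the length of each code by the probability that it is stored.

\subsubsection{Our Results.}
We reprove the main result of Golin et al.\ on random 2D arrays
\cite[Theorems~3--5]{GIKRRS}. It states that if the entries of $A$ are
independent and uniform in $[0,1)$, or form a uniformly random permutation,
then the expected effective entropies are:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
1-sided & 2-sided & 3-sided & 4-sided\\
\hline
~$\Theta(\log^2 n)$~ & ~$\Theta(\log^2 n \log m)$~ & ~$\Theta(n \log^2 m)$~ & ~$\Theta(nm)$~\\
\hline
\end{tabular}
\end{center}
We do not revisit their results on 1D constants, small $m$ or query time. Our
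proof differs from theirs in two ways.
\begin{enumerate}
\item The upper bounds need no regions, chains or offset codes. A decoder that
treats small queries first can work out for itself which two positions are
competing for the next answer. It need not be told where they are, only which
one wins, so the analysis just counts these contests.

\item The four lower bounds are instances of one lemma. This also closes a gap
in the 2-sided case, where \cite{GIKRRS} treats the events ``$(i,j)$ answers
$[1 \cdots i] \times [1 \cdots j]$'' as independent. They are not: the events
for $(1,2)$ and $(2,1)$ each have probability $1/2$, but occur together with
probability $1/3$.
\end{enumerate}
Three ingredients come from \cite{GIKRRS}, and are proved again below: the
sorted list used for 1- and 2-sided queries, the use of adjacent pairs in the
4-sided lower bound, and the observation that the two largest values of a
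rectangle seldom lie at opposite corners. Recording comparisons for a decoder
to replay is a standard device, which appears for instance in their merging of
Cartesian trees. Using containment between sets to save comparisons is familiar
from the set-maxima problem (see e.g.\ \cite{BR}).

Section~\ref{sec:random} contains the whole proof, and
Section~\ref{sec:conclusions} lists some remaining questions.

\section{Random Input}
\label{sec:random}

Answers depend only on the relative order of the entries, and in both input
models all $N!$ orders are equally likely. This is all we assume about $A$. We
first give one lemma for upper bounds and one for lower bounds. We then treat
1- and 2-sided queries (Theorem~\ref{thm:12}), and finally 4- and 3-sided
queries (Theorem~\ref{thm:43}).

\subsection{Two lemmas.}

Fix a family $Q$. A \emph{sub-query} of $q \in Q$ is a member of $Q$ properly
contained in $q$. A position $p \in q$ is a \emph{candidate} of $q$ if it
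answers every sub-query of $q$ that contains $p$. The answer to $q$ is always a
candidate. Also, since a query has only one answer,
\begin{equation}
\label{eq:apart}
\text{no sub-query of $q$ contains two candidates of $q$.}
\end{equation}

\begin{lemma}
\label{lem:bit}
Suppose that no query in $Q' \subseteq Q$ can have more than two candidates.
Given the answers to $Q \setminus Q'$, the answers to $Q'$ can be encoded with
one bit for each query in $Q'$ that has two candidates.
\end{lemma}

\begin{proof}
Go through $Q'$ in a fixed order of non-decreasing area. On reaching $q$, the
decoder knows the answers to all sub-queries of $q$, and hence knows the
candidates of $q$. If there is only one, it is the answer. If there are two,
the next bit says whether the answer is the earlier or the later one in
row-major order. The decoder stops after the last query, so the string is
self-delimiting.
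\qed
\end{proof}

\begin{lemma}
\label{lem:blocks}
Let $B_1, B_2, \ldots$ be disjoint non-empty sets of positions, called
\emph{blocks}. Suppose that each $B_k$ lies in a query $q_k \in Q$ that is a
union of blocks. Then
\[
H(Q) \;\ge\; \sum_k \frac{|B_k|}{|q_k|} \log |B_k| .
\]
\end{lemma}

\begin{proof}
Let $X_k$ be the position of the maximum of $B_k$, and let $\pi$ be the ranking
of the blocks by their maximum values. Permuting entries within blocks changes
neither $\pi$ nor the distribution of $A$. So, given $\pi$, the $X_k$ are
independent and uniform in their blocks.

Since $q_k$ is a union of blocks, $\pi$ determines the set $W$ of indices $k$
for which $X_k$ answers $q_k$. Given $\pi$, the table of answers therefore has
entropy at least $\sum_{k \in W} \log |B_k|$. Conditioning does not increase
entropy on average, so $H(Q)$ is at least the expectation of this sum. Finally,
$\Pr[k \in W] = |B_k|/|q_k|$.
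\qed
\end{proof}

Most of our blocks are built from the intervals $I_1 = [1 \cdots 2]$ and
$I_t = [2^{t-1}+1 \cdots 2^t]$ for $t \ge 2$. Note that $I_1, \ldots, I_t$
partition $[1 \cdots 2^t]$, that $|I_t|/2^t \ge 1/2$, and that
$\log |I_t| \ge t/2$. Below, $s$ runs from $1$ to $\lfloor \log m \rfloor$ and
$t$ from $1$ to $\lfloor \log n \rfloor$.

\subsection{2D RMQ problems.}

\begin{theorem}
\label{thm:12}
On a random $m \times n$ array, 1-sided queries have expected effective entropy
$\Theta(\log^2 n)$, and 2-sided queries $\Theta(\log^2 n \log m)$. The first
bound also holds when $m = 1$ and $n \ge 2$.
\end{theorem}

\begin{proof}
For the upper bounds we follow \cite{GIKRRS}. List the positions that answer
at least one query, in decreasing order of value, and append an end marker.
Each item takes $\lceil \log (N+1) \rceil = O(\log n)$ bits, and a query is
answered by the first listed position inside it. Position $(i,j)$ is listed
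exactly when it answers the smallest query containing it. This has probability
$1/(mj)$ in the 1-sided case and $1/(ij)$ in the 2-sided case. Summing over
$i$ and $j$, the expected number of items is $O(\log n)$ and
$O(\log n \log m)$ respectively.

For the lower bounds apply Lemma~\ref{lem:blocks}. The blocks
$[1 \cdots m] \times I_t$, with queries $[1 \cdots m] \times [1 \cdots 2^t]$,
give at least $\sum_t t/4 = \Omega(\log^2 n)$. The blocks $I_s \times I_t$,
with queries $[1 \cdots 2^s] \times [1 \cdots 2^t]$, give at least
$\sum_{s,t} t/8 = \Omega(\log^2 n \log m)$.
\qed
\end{proof}

\begin{theorem}
\label{thm:43}
On a random $m \times n$ array, 4-sided queries have expected effective entropy
between $m \lfloor n/2 \rfloor$ and $7nm$, and 3-sided queries have expected
effective entropy $\Theta(n \log^2 m)$.
\end{theorem}

\begin{proof}
\emph{4-sided queries.}
Let $q$ have $a$ rows and $b$ columns, with $ab \ge 2$ (a single position costs
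no bits). Call two positions of $q$ \emph{opposite} if no smaller rectangle
contains both. They are then the two ends of a diagonal of $q$, so each
position is opposite to at most one other. There is one opposite pair if
$a = 1$ or $b = 1$, and there are two otherwise.

By (\ref{eq:apart}), any two candidates are opposite, so there are at most two
and Lemma~\ref{lem:bit} applies with $Q' = Q$. If there are two, then any third
position shares a sub-query with each of them, and loses to each. Thus an
opposite pair holds the two largest values of $q$. For a given pair this has
probability $2/(ab(ab-1))$. There are at most $N$ rectangles of each shape, so
the expected number of bits is at most $N$ times
\[
2 \sum_{k \ge 2} \frac{2}{k(k-1)} + \sum_{a,b \ge 2} \frac{4}{ab(ab-1)}
\;\le\; 4 + \frac{16}{3} \left( \frac{\pi^2}{6} - 1 \right)^2 \;<\; 7 .
\]
The first term counts the shapes $1 \times k$ and $k \times 1$, and in the
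second we used $ab - 1 \ge 3ab/4$.

For the lower bound, apply Lemma~\ref{lem:blocks} to the
$m \lfloor n/2 \rfloor$ blocks $\{i\} \times \{2j-1, 2j\}$, each serving as its
own query.

\medskip\noindent
\emph{3-sided queries.}
The queries within one column are the 1-sided queries of a $1 \times m$ array.
By Theorem~\ref{thm:12}, their answers for all $n$ columns take
$O(n \log^2 m)$ expected bits. Let $Q'$ consist of the remaining queries, and
let $q \in Q'$ have $a$ rows and $b \ge 2$ columns.

Deleting the first column, the last column or row $a$ from $q$ leaves a
sub-query or nothing. So by (\ref{eq:apart}), of any two candidates, one lies
in the first column, the other lies in the last, and at least one lies in row
$a$. In particular there are at most two, and Lemma~\ref{lem:bit} applies. If
there are two, each is the maximum of what remains when the other's column is
deleted. Hence, among the $b$ column maxima of $q$:
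\begin{itemize}
\item[(a)] the first and the last are the two largest; and
\item[(b)] the first or the last lies in row $a$.
\end{itemize}
Event (a) has probability $2/(b(b-1))$. It is unaffected by permuting entries
within the columns of $q$, so given (a), event (b) has probability at most
$2/a$. There are at most $n$ queries of each shape, so the expected number of
further bits is at most
\[
n \sum_{a=1}^{m} \frac{2}{a} \sum_{b \ge 2} \frac{2}{b(b-1)}
\;=\; 4n \sum_{a=1}^{m} \frac{1}{a} \;=\; O(n \log m) .
\]

For the lower bound, apply Lemma~\ref{lem:blocks} to the blocks
$I_s \times \{j\}$, with queries $[1 \cdots 2^s] \times \{j\}$. This gives at
least $n \sum_s s/4 = \Omega(n \log^2 m)$.
\qed
\end{proof}

The 3-sided argument shows a little more than was claimed. The single-column
queries account for all of the entropy except an additive $O(n \log m)$ bits.

\section{Conclusions and Open Problems}
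\label{sec:conclusions}

We have derived the four bounds of Golin et al.\ from their sorted list and two
short lemmas, with an explicit constant in the 4-sided case. We have not
determined the optimal constant. Our encoding is also decoded sequentially,
whereas \cite{GIKRRS} gives a separate, more involved data structure with
$O(nm)$ expected bits and $O(1)$ query time. It would be interesting to know
whether candidates can simplify that structure too.

\end{document}
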